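\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\prob}{{\mathbb P}}
\newcommand{\expe}{{\mathbb E}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\tp}{\tilde p}
\newcommand{\tmu}{\tilde\mu}
\newcommand{\tth}{\tilde\theta}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\gain}{gain}
\DeclareMathOperator{\cost}{cost}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{rem}{Remark}

\begin{document}
\begin{center}
\Large The Regret Of Bayes-Optimal Experimentation
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace*{10mm}

Abstract.
In each of $n$ periods a Bayesian tosses one of several dice, choosing them so as to minimize her expected total loss. We determine how this exactly optimal policy performs under the true parameter. For any number of dice and a large class of independent priors, its regret attains the Lai--Robbins and Burnetas--Katehakis lower bound, constant included, at every parameter. Suppose next that losses come from one side, whose probability may be arbitrarily small, and that the priors are comparable to Dirichlet distributions with exponent $\alpha$ on that side. Then the regret is at most a constant times $\sqrt{np_*}+n^{\alpha/(1+\alpha)}$, where $p_*$ is the smallest of the loss probabilities, and the second term cannot be improved. Thus the optimal policy has the minimax rate if and only if $\alpha\le 1$. To make sure that it seldom uses a clearly inferior die with loss probability $p$, one needs $np^{1+\alpha}$ to be large. With exogenous data it suffices that $np$ be large.

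\vspace*{10mm}

Significance Statement.
Models of rational learning assume that agents solve a Bayesian bandit problem exactly. With a finite horizon the solution has no known closed form, and sharp guarantees under the true parameter have been available mainly for simpler rules that stand in for it. We prove such guarantees for the exact solution. For coins with uniform priors it is both asymptotically efficient and minimax rate optimal. When the relevant events are rare, however, an optimizing agent can need a far longer horizon than one who follows a fixed experimental design.

\section{Introduction}

Consider a physician who will treat $n$ patients in turn and has several treatments at her disposal. Each treatment causes a complication with some unknown and possibly tiny probability. All that she learns about a treatment comes from prescribing it, and she follows the plan that minimizes the expected number of complications under her prior. This plan is best on average over the prior, but her patients face only one set of complication rates, the true one. How many avoidable complications will they suffer? How large must $n$ be before most of them are treated well?

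In abstract terms, the treatments are dice, each side of each die carries a loss, and the decision maker has independent priors on the dice. This is the finite-horizon Bayesian bandit problem, which goes back to Bradt, Johnson and Karlin (1956). It is solved by backward induction, and in contrast to the discounted problem its solution is in general not an index rule; see Berry and Fristedt (1985). We measure performance by regret, the expected loss in excess of that from always tossing the best die. Optimality bounds the prior average of the regret, but this says little about any single parameter.

We obtain two sharp answers. At every fixed parameter, the regret of the optimal policy is asymptotically equal to the lower bound of Lai and Robbins (1985) and Burnetas and Katehakis (1996). In the physician's problem we also bound the regret uniformly over all parameters, and find its worst-case order with no logarithmic gap. That order is governed by the mass the prior puts near complication rate zero.

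The second answer differs from the one for exogenous data. Fudenberg, He and Imhof (2017) show that when the choice of dice does not depend on past outcomes, a Bayesian ranks two rare events correctly once $np$ exceeds a constant, where $p$ is the larger probability. This improved on the requirement that $np^2$ be large, which follows from Diaconis and Freedman (1990). We show that when the Bayesian chooses the dice herself, the right quantity is $np^{1+\alpha}$, where $\alpha$ is the exponent of her prior. For coins with uniform priors this is $np^2$ again.

The closest earlier results that we know of are the following. Lattimore (2016) treats the optimal policy for two Gaussian arms. He obtains logarithmic regret with a constant that is not sharp, and a worst-case bound of order $\sqrt{n\log n}$. Fudenberg and He (2026) prove that the normalized regret of an optimal discounted policy tends to zero uniformly in the parameter. Their theorem allows correlated priors and overlapping observations, which ours do not, but it states no rate. Burnetas and Katehakis (2003) study the optimal policy when only one arm is unknown, and Lai (1987) finds the asymptotics of the prior average of the regret. Kaufmann (2018) proves asymptotic efficiency for several index rules of Bayesian inspiration. Efficiency of the exact solution is not automatic: Komiyama (2022) shows that it fails when the objective is to identify the best arm.

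Like Fudenberg and Levine (1993) and Fudenberg and He (2026), we compare the optimal policy with one that begins by experimenting, and then pass from the agent's beliefs to the true distribution. Sharp results become possible because our competing policy goes on to imitate the optimal one, with a single die replaced by a simulation. The regret due to all other dice then cancels. The resulting inequality holds after every history, so it yields exponential tail bounds, and these survive the change of measure.

\section{Optimal policies at a fixed parameter}\label{secfixed}

There are $D\geq2$ dice with $K\geq 2$ sides each. Let $\Delta$ be the set of probability vectors on $\{1,\dots,K\}$. Die $a$ lands on side $k$ with unknown probability $\theta_{ak}$, independently of the past, and this causes a known loss $\ell_{ak}\in[0,1]$. The parameter is $\theta=(\theta_1,\dots,\theta_D)\in\Delta^D$. Put
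\[
\mu_a(q)=\sum_k\ell_{ak}q_k,\qquad \mu_a=\mu_a(\theta_a),\qquad \mu_*=\min_a\mu_a .
\]
Die $a$ is \emph{inferior} if $\mu_a>\mu_*$, and \emph{best} otherwise. A policy for horizon $n$ selects a die in each period as a function of the history. If $T_a$ is the number of times it tosses die $a$, its regret is
\[
R_n(\theta)=\sum_a(\mu_a-\mu_*)\,\expe_\theta T_a .
\]
The prior is a product $\pi=\pi_1\otimes\dots\otimes\pi_D$ that does not depend on $n$. A policy is \emph{optimal} if it minimizes the prior expected loss, or equivalently $\int R_n\,d\pi$. For each $n$ we fix an arbitrary deterministic optimal policy $\sigma$, and from now on $T_a$ and $R_n$ refer to it. None of our constants depends on this choice. Randomized optimal policies are mixtures of deterministic ones.

\medskip

{\bf Condition $\boldsymbol{\mathcal M}$.} A prior on $\Delta$ satisfies Condition $\mathcal M$ if, for some $\gamma<\infty$, it gives probability at least $\epsilon^\gamma$ to every ball with center in $\Delta$ and radius $\epsilon\le\frac12$.

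\medskip

No density is required. Write $\KL$ for Kullback--Leibler divergence, and for an inferior die let
\[
I_a=\inf\{\KL(\theta_a,q): q\in\Delta,\ \mu_a(q)<\mu_*\}\in(0,\infty].
\]

\begin{theorem}\label{thm1}
Suppose every $\pi_a$ satisfies Condition $\mathcal M$. Then for every $\theta\in\Delta^D$ and every inferior die $a$,
\[
\lim_{n\to\infty}\frac{\expe_\theta T_a}{\log n}=\frac1{I_a}.
\]
Consequently $R_n(\theta)/\log n\to\sum_{a:\mu_a>\mu_*}(\mu_a-\mu_*)/I_a$.
\end{theorem}

The proof is in Section~\ref{secproof}. The parameter may lie on the boundary, and several dice may be best. The limit is the Burnetas--Katehakis lower bound for policies whose regret is subpolynomial at every parameter. For coins with common losses it is the Lai--Robbins bound.

\begin{rem}
After about $(\log n)/I_a$ tosses of an inferior die, the posterior probability that its mean loss is below $\mu_*$ has fallen to $1/n$. This alone does not stop the agent from tossing it. She does not know $\mu_*$, and she might put off exploring the other dice. The main step of the proof shows that such delays add only $o(\log n)$ tosses.
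\end{rem}

\section{Optimal policies for arbitrarily rare events}\label{secrare}

Theorem~\ref{thm1} lets $n$ grow while $\theta$ stays fixed, so it does not cover events whose probability is small in relation to the horizon. In this section side $1$, a \emph{failure}, has loss $1$ and all other sides have loss $0$. We write $p_a=\theta_{a1}$ and $p_*=\min_ap_a$. We use the class of priors introduced by Fudenberg, He and Imhof (2017).

\medskip

{\bf Condition $\boldsymbol{\mathcal P}$.} The prior $\pi_a$ has a density of the form $f_a(q)\prod_kq_k^{\alpha_{ak}-1}$, where all $\alpha_{ak}>0$ and, on the interior of $\Delta$, $f_a$ is uniformly continuous and has a positive infimum.

\medskip

This implies Condition $\mathcal M$. Our proofs use only that $f_a$ lies between two positive constants. Set
\[
\alpha=\max_a\alpha_{a1}.
\]

\begin{theorem}\label{thm2}
Suppose every $\pi_a$ satisfies Condition $\mathcal P$. There is a constant $C$, depending only on the prior, such that for all $n$ and all $\theta\in\Delta^D$,
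\[
R_n(\theta)\le C\left(\sqrt{np_*}+n^{\alpha/(1+\alpha)}\right).
\]
\end{theorem}

All results of this section are proved in the Supporting Information.

To see where the second term comes from, suppose the agent is using a die that fails with probability about $p$. Trying a fresh die will most likely cost her one failure. With prior probability about $p^\alpha$ the fresh die is substantially better, and then it saves her about $np$ failures. So she should leave it alone when $np^{1+\alpha}$ is small, and if in truth it never fails, her regret is $np$. The next theorem confirms that regret of this size does occur.

\begin{theorem}\label{thm3}
Suppose every $\pi_a$ satisfies Condition $\mathcal P$ with $\alpha_{a1}=\alpha$. There is $c>0$ such that for every large $n$ one can find $\theta$ and a die $a$ with
\[
p_*=0,\qquad p_a\ge c\,n^{-1/(1+\alpha)},\qquad \prob_\theta(T_a\ge cn)\ge c .
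\]
\end{theorem}

\begin{corollary}\label{cor1}
Under the assumptions of Theorem~\ref{thm3}, $\sup_\theta R_n(\theta)$ is of exact order $n^{\max\{1/2,\ \alpha/(1+\alpha)\}}$. The optimal policy therefore attains the minimax rate $\sqrt n$ if and only if $\alpha\le1$.
\end{corollary}

In particular, for any number of coins with uniform or Jeffreys priors, backward induction yields a policy that is both asymptotically efficient and minimax rate optimal. With Beta$(2,2)$ priors it is still asymptotically efficient, but its worst-case regret is of order $n^{2/3}$.

We can now answer the physician's second question.

\begin{corollary}\label{cor2}
Suppose every $\pi_a$ satisfies Condition $\mathcal P$. For every $\epsilon>0$ there is $N$ such that
\[
\prob_\theta(T_a\geq\epsilon n)\le\epsilon
\quad\text{whenever}\quad p_a\ge(1+\epsilon)p_*\ \text{ and }\ np_a^{1+\alpha}\ge N.
\]
If all $\alpha_{a1}$ are equal and $\epsilon$ is small enough, the last condition cannot be replaced by $n\zeta(p_a)\geq N$ for any function $\zeta$ with $\lim_{t\to0+}\zeta(t)/t^{1+\alpha}=\infty$.
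\end{corollary}

\begin{rem}
With two dice, the agent could toss each one $\lfloor\epsilon n/4\rfloor$ times and then keep to the die with the lower posterior mean. By Theorem~2 of Fudenberg, He and Imhof (2017), this rule has the property in Corollary~\ref{cor2} as soon as $np_a$ is large. The optimizing agent needs longer because she declines to collect data that would have convinced her.
\end{rem}

\section{Proof of Theorem~\ref{thm1}}\label{secproof}

Let $\prob_\pi$ be the law under which a random parameter $\tth$ is drawn from $\pi$ and $\sigma$ is followed. Quantities with a tilde, such as $\tmu_a$ and $\tp_*$, are computed from $\tth$, and those without refer to the true parameter. We think of the outcomes of each die as an infinite sequence drawn in advance and revealed one toss at a time.

Let $h_t$ be the history of the first $t$ periods. Every history $h$ consistent with $\sigma$ has positive $\prob_\pi$-probability, so $\sigma$ continues optimally after it. The posterior is a product, and its factor for die $a$ depends only on the outcomes of $a$. Let $T_a^h$ be the number of tosses of $a$ after $h$. For an event $G$ defined in terms of $\tth$, conditioning period by period gives
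\begin{equation}\label{tower}
\expe_\pi\Big[\sum_{t}\prob_\pi(G|h_{t-1})\,\Big|\,h\Big]=\expe_\pi[T_a^h\one_G\,|\,h],
\end{equation}
where the sum is over the periods after $h$ in which $a$ is tossed.

Suppose $\theta'$ differs from $\theta$ only in die $a$. Let $F\in[0,1]$ be determined by the history up to a stopping time, by which $a$ has been tossed $T$ times. The Donsker--Varadhan inequality and the bound $e^{uF}\le1+e^uF$ give
\begin{equation}\label{dv}
u\,\expe_\theta F\le \expe_\theta(T)\KL(\theta_a,\theta_a')+e^u\,\expe_{\theta'}F,\qquad u>0.
\end{equation}

The two lemmas that follow are also the basis of Theorem~\ref{thm2}. A \emph{trial} for die $a$ is a procedure that makes a bounded number of tosses and then names a die $J$, possibly $a$ itself. Let $\cost(\theta)$ be the regret of these tosses under $\theta$, and let $\gain(\theta)=\expe_\theta(\mu_a-\mu_J)$.

\begin{lemma}\label{latrial}
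For every history $h$, every die $a$, and every trial for $a$,
\[
\expe_\pi[\gain(\tth)\,T_a^h\,|\,h]\le\expe_\pi[\cost(\tth)\,|\,h].
\]
\end{lemma}

{\em Proof.} Suppose $n'$ periods remain. Let $t_j(\theta)$ be the expected number of tosses of $j$ when $\sigma$ is continued from $h$ under $\theta$, and let $R$ be the posterior expected regret of that continuation. Ignore the horizon for the moment. Carry out the trial, and then play $n'$ more periods as follows.

If $J=a$, continue $\sigma$ from $h$, disregarding the data from the trial. If $J\ne a$, first draw $\theta_a'$ from the posterior for die $a$ given $h$ and the trial, using independent randomization. Continue $\sigma$ from $h$, but whenever it calls for $a$, toss $J$, discard the result, and report to $\sigma$ an outcome simulated from $\theta_a'$.

Let $\theta'$ be $\tth$ with its $a$-th component replaced by $\theta_a'$. Condition on $h$ and the trial. The posterior is a product, so $\theta'$ and $\tth$ have the same law. Hence the expected loss in the $n'$ periods is
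\[
\expe\Big[\sum_{j\ne a}\tmu_jt_j(\theta')+\tmu_Jt_a(\theta')\Big]
=\expe\Big[\sum_j\tmu_jt_j(\tth)-(\tmu_a-\tmu_J)t_a(\tth)\Big].
\]
The right side is also the expected loss when $J=a$. The whole procedure thus has posterior expected regret
\[
\expe_\pi[\cost(\tth)|h]+R-\expe_\pi[\gain(\tth)t_a(\tth)|h].
\]
A toss of die $j$ contributes $\tmu_j-\tmu_*\ge0$, so stopping the procedure at the horizon does not raise its regret. The stopped procedure is a feasible continuation, so its regret is at least $R$. $\Box$

\medskip

The next lemma is a discrete form of the inequality of John and Nirenberg (1961).

\begin{lemma}\label{lajn}
Let $\phi$ map histories to $[0,1]$, and let $w\geq1$. Suppose that $\expe_\pi[\sum_{t\le u<n}\phi(h_u)|h_t]\le w$ whenever $\phi(h_t)>0$. Then for every stopping time $\tau$ and every $y\geq1$,
\[
\prob_\pi\Big(\sum_{\tau\le u<n}\phi(h_u)\ge12wy\,\Big|\,h_\tau\Big)\le e^{-2y}.
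\]
\end{lemma}

{\em Proof.} Waiting for the first positive term shows that the bound $w$ holds at every history. By Markov's inequality the sum grows by a further $2w$ with conditional probability at most $\frac12$, and it then overshoots by at most $1\le w$. So it reaches $3jw$ with probability at most $2^{-j}$. Take $j=\lceil3y\rceil$. $\Box$

\medskip

{\em Proof of Theorem~\ref{thm1}.} Fix $\theta$ with at least one inferior die, and let die $1$ be best. For each inferior die fix $I_a'\in(0,I_a)$.

The value of $I_a$ is unchanged if the constraint is relaxed to $\mu_a(q)\le\mu_*$. Indeed, if some $\ell_{ak}<\mu_*$, one can shift a small fraction of the mass of $q$ to side $k$. Otherwise every such $q$ has $\KL(\theta_a,q)=\infty$. By compactness and lower semicontinuity there is therefore $\delta\in(0,\frac12)$ such that, for every inferior $a$,
\begin{equation}\label{deltachoice}
\KL(\nu,q)\ge I_a'\quad\text{if}\quad\|\nu-\theta_a\|_1\le\delta/2\ \text{ and }\ \mu_a(q)\le x:=\mu_*+2\delta .
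\end{equation}
In this proof $c$ and $C$ are positive constants that do not depend on $n$, and $n$ is large.

{\em Step 1: posterior bounds.} For $q\in\Delta$ and $\epsilon=\delta/(2i+2)$, the set $(1-\epsilon)q+\epsilon\Delta$ has prior probability at least $c(i+1)^{-\gamma}$. On this set the mean loss is at most $\mu_a(q)+\delta/2$, and the likelihood of any $i$ outcomes is at least half their likelihood at $q$. Hence, given $i$ outcomes of die $a$ with empirical distribution $\nu$,
\begin{align}
\prob_\pi(\tth_a\in E\,|\,\text{data})&\le C(i+1)^\gamma e^{-i\inf_{q\in E}\KL(\nu,q)},\label{up}\\
\prob_\pi(\tmu_a\le\mu_a(q)+\delta/2\,|\,\text{data})&\ge c(i+1)^{-\gamma}e^{-i\KL(\nu,q)}.\label{low}
\end{align}
For the same reason, every event $B$ determined by $h_t$ satisfies
\begin{equation}\label{poly}
\prob_\theta(B)\le C(t+1)^{D\gamma}\,\prob_\pi(B).
\end{equation}

Call $a$ \emph{discredited} at $h$ if $\prob_\pi(\tmu_a<x|h)\le\delta/(4n)$. Call $b$ \emph{certified} at $h$ if $\prob_\pi(\tmu_b>x-\delta|h)\le\delta/(4n)$. Let $A$ be the least positive integer such that, for every $a$ and $i\geq A$, the empirical distribution of the first $i$ outcomes of $a$ is within $\delta/2$ of $\theta_a$ in $\|\cdot\|_1$. Under $\prob_\theta$, $A$ has exponential tails. By (\ref{deltachoice}) and (\ref{up}), an inferior die is discredited once its number of tosses reaches $\max\{A,(1+o(1))(\log n)/I_a'\}$. By (\ref{up}) and Pinsker's inequality, a best die is certified once its number of tosses reaches $\max\{A,C\log n\}$.

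Let $W$ be the number of periods in which $\sigma$ tosses a discredited die. For inferior $a$ we then have
\begin{equation}\label{reduce}
\expe_\theta T_a\le(1+o(1))\frac{\log n}{I_a'}+\expe_\theta W .
\end{equation}

Let $Q_i$ be the posterior probability of $\tmu_1\le x-\delta$ given the first $i$ outcomes of die $1$, and let $Q=\inf_iQ_i$. We need an inverse moment of $Q$, much as in the analysis of Thompson sampling by Agrawal and Goyal (2013). If $\|\nu-\theta_1\|_1\le\delta/2$, then $Q_i\geq c$, by (\ref{up}) for large $i$ and by full support for the finitely many remaining cases. Otherwise $\KL(\nu,\theta_1)\geq\delta^2/8$, and we use (\ref{low}) with $q=(1-\delta/2)\theta_1+(\delta/2)\nu$. By convexity, $\KL(\nu,q)\le(1-\delta/2)\KL(\nu,\theta_1)$. There are at most $(i+1)^K$ values of $\nu$, each of probability at most $e^{-i\KL(\nu,\theta_1)}$. Therefore
\begin{equation}\label{Qmoment}
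\expe_\theta Q^{-1-\delta/2}\le C+C\sum_i(i+1)^{2\gamma+K}e^{-i\delta^4/32}<\infty .
\end{equation}

{\em Step 2: two consequences of optimality.} First, $\sigma$ never tosses a discredited die $a$ while some die $b$ is certified. If it did so at $h$, then $1\le T_a^h\le n$. Lemma~\ref{latrial}, for the trial that makes no toss and names $b$, would give
\[
0\ge\expe_\pi[(\tmu_a-\tmu_b)T_a^h|h]\ge\delta\Big(1-\frac\delta{2n}\Big)-\frac\delta2>0 .
\]

Second, let $G=\{\tmu_*\le x-\delta\}$. We claim that if $a$ is discredited at $h$, then
\begin{equation}\label{bmo1}
\expe_\pi[T_a^h\one_G|h]\le C(\log n)^{2/3}.
\end{equation}
Let $M=\lceil2\delta^{-2}\log n\rceil$ and use the following trial. Toss every die $\lceil M^{2/3}\rceil$ times, and let $b$ have the lowest average loss. Toss $b$ another $M$ times. If the average of these $M$ losses is at most $x-\delta/2$, say that $b$ passes and name it. Otherwise name $a$.

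Given $\tth$, the expectation of $\tmu_b-\tmu_*$ is at most $DM^{-1/3}$, so $\cost(\tth)\le CM^{2/3}$. By Hoeffding's inequality, a die with $\tmu_b>x$ passes with probability at most $1/n$. On $G$, with probability at least $\frac12$, die $b$ has $\tmu_b\le x-\frac34\delta$ and passes. Since $\tmu_a-\tmu_b\ge x-\tmu_b-\one\{\tmu_a<x\}$, we get
\[
\gain(\tth)\ge\tfrac38\delta\,\one_G-1/n-\one\{\tmu_a<x\}.
\]
Lemma~\ref{latrial} and $T_a^h\le n$ now give (\ref{bmo1}).

{\em Step 3: passage to the true parameter.} Let $\phi(h)=\prob_\pi(G|h)$ if $\sigma$ tosses a discredited die at $h$, and $\phi(h)=0$ otherwise. For each die, apply (\ref{tower}) and (\ref{bmo1}) at the next history at which it is discredited. This shows that Lemma~\ref{lajn} applies with $w=C(\log n)^{2/3}$. Put $Z_t=\sum_{u<t}\phi(h_u)$. By (\ref{poly}), for $z\geq1$ and $1\le t\le n$,
\[
\prob_\theta\big(Z_t\ge12wz\log(t+2)\big)\le C(t+2)^{D\gamma-2z}.
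\]
Summing over $t$, we see that $Y=\max_{t\le n}Z_t/(w\log(t+2))$ has exponential tails, uniformly in $n$. By (\ref{Qmoment}) and H\"older's inequality, $X=Y/Q$ satisfies $\expe_\theta X^{1+\delta/4}\le C$.

Suppose $W>0$, and let $t$ be the last period in which a discredited die is tossed. Since $\prob_\pi(G|h_u)\ge Q$ for all $u$,
\[
W\le Xw\log(t+2).
\]
By Step 2, no die is certified at $h_{t-1}$. By Step 1, every best die has then been tossed at most $A+C\log n$ times. The same bound holds for the number of times an inferior die is tossed while not discredited. So
\[
t\le C(A+\log n)+W\le C(A+\log n)+Xw\sqrt{t+2},
\]
which implies $t+2\le C(A+\log n+X^2w^2)$. It follows that
\begin{align*}
\expe_\theta W&\le Cw\,\expe_\theta\big[X\big(\log\log n+\log(2+A)+\log(2+X)\big)\big]\\
&\le C(\log n)^{2/3}\log\log n .
\end{align*}
Insert this in (\ref{reduce}) and let $I_a'\uparrow I_a$. We obtain $\limsup\expe_\theta T_a/\log n\le1/I_a$.

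{\em Step 4: the lower bound.} This is the usual argument of Lai and Robbins. Form $\theta'$ by replacing $\theta_a$ with some $q$ such that $\mu_a(q)<\mu_*$ and $\KL(\theta_a,q)<\infty$. Let $F=1-T_a/n$. The upper bound, applied at $\theta$ and at $\theta'$, gives $\expe_\theta F\to1$ and $\expe_{\theta'}F\le C(\log n)/n$. With $u=\log n-2\log\log n$, inequality (\ref{dv}) yields $\expe_\theta(T_a)\KL(\theta_a,q)\ge(1-o(1))\log n$. Now take the infimum over $q$. $\Box$

\bigskip

\begin{center}\textbf{References}\end{center}

\begingroup
\setlength{\parindent}{0pt}\setlength{\parskip}{6pt}

Agrawal, S. and Goyal, N. (2013). Further optimal regret bounds for Thompson sampling. {\em Proc.\ AISTATS}. arXiv:1209.3353.

Auer, P., Cesa-Bianchi, N., Freund, Y. and Schapire, R. E. (2002). The nonstochastic multiarmed bandit problem. {\em SIAM J. Comput.} {\bf 32} 48-77.

Berry, D. A. and Fristedt, B. (1985). {\em Bandit Problems.} Chapman and Hall, London.

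Bradt, R. N., Johnson, S. M. and Karlin, S. (1956). On sequential designs for maximizing the sum of $n$ observations. {\em Ann.\ Math.\ Statist.} {\bf 27} 1060-1074.

Burnetas, A. N. and Katehakis, M. N. (1996). Optimal adaptive policies for sequential allocation problems. {\em Adv.\ Appl.\ Math.} {\bf 17} 122-142.

Burnetas, A. N. and Katehakis, M. N. (2003). Asymptotic Bayes analysis for the finite-horizon one-armed-bandit problem. {\em Probab.\ Engrg.\ Inform.\ Sci.} {\bf 17} 53-82.

Diaconis, P. and Freedman, D. (1990). On the uniform consistency of Bayes estimates for multinomial probabilities. {\em Ann.\ Statist.} {\bf 18} 1317-1327.

Fudenberg, D. and He, K. (2026). Patient learning in endogenous environments. arXiv:2611.37896.

Fudenberg, D., He, K. and Imhof, L. A. (2017). Bayesian posteriors for arbitrarily rare events. {\em Proc.\ Natl.\ Acad.\ Sci.\ USA} {\bf 114} 4925-4929.

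Fudenberg, D. and Levine, D. K. (1993). Steady state learning and Nash equilibrium. {\em Econometrica} {\bf 61} 547-573.

John, F. and Nirenberg, L. (1961). On functions of bounded mean oscillation. {\em Comm.\ Pure Appl.\ Math.} {\bf 14} 415-426.

Kaufmann, E. (2018). On Bayesian index policies for sequential resource allocation. {\em Ann.\ Statist.} {\bf 46} 842-865.

Komiyama, J. (2022). Suboptimal performance of the Bayes optimal algorithm in frequentist best arm identification. arXiv:2202.05193.

Lai, T. L. (1987). Adaptive treatment allocation and the multi-armed bandit problem. {\em Ann.\ Statist.} {\bf 15} 1091-1114.

Lai, T. L. and Robbins, H. (1985). Asymptotically efficient adaptive allocation rules. {\em Adv.\ Appl.\ Math.} {\bf 6} 4-22.

Lattimore, T. (2016). Regret analysis of the finite-horizon Gittins index strategy for multi-armed bandits. {\em Proc.\ COLT}. arXiv:1511.06014.

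Qin, H., Jun, K.-S. and Zhang, C. (2023). Kullback-Leibler Maillard sampling for multi-armed bandits with bounded rewards. {\em Proc.\ NeurIPS}. arXiv:2304.14989.

\endgroup

\newpage

\begin{center}
\Large Supporting Information
\end{center}

\vspace*{5mm}

\noindent{\bf Auxiliary results for Section~\ref{secrare}.}
From here on Condition $\mathcal P$ holds, and $c$ and $C$ are positive constants that depend only on the prior. We write $u\asymp v$ if $cv\le u\le Cv$. Since $R_n\le n$, we may assume that $n$ is large. Put
\[
\Lambda=n^{\alpha/(1+\alpha)},\qquad\eta=10^{-3}\alpha^2/(1+\alpha)^3,
\]
and note that $(\Lambda/n)^\alpha=1/\Lambda$.

Let $\alpha_a=\alpha_{a1}$ and $\beta_a=\sum_{k\geq2}\alpha_{ak}$. Suppose the first $i$ outcomes of die $a$ contain $f$ failures. The posterior law of $\tp_a$ is then within constant factors of the Beta$(\alpha_a+f,\beta_a+i-f)$ law, whose mean we denote by $\bar p_{a,i}$. At a given history we write $\bar p_a$ for the current value. When $f=0$, the form of the density shows that
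\begin{equation}\label{nofail}
\prob_\pi(\tp_a\le u\,|\,\text{data})\asymp\min\{1,(i+1)u\}^{\alpha_a},\qquad u>0.
\end{equation}

Let $d(m,x)=\int_x^m\frac{m-u}{u(1-u)}\,du$ be the divergence between coins with means $m$ and $x$. For $0<x<1$,
\begin{equation}\label{dsize}
d(m,x)\asymp|m-x|\log\Big(1+\frac{|m-x|}{x(1-x)}\Big)\geq\frac{(m-x)^2}{x(1-x)+|m-x|}.
\end{equation}
To check this, assume by symmetry that $m>x$. If $m-x\le10x(1-x)$, the integral formula and the bound $d(m,x)\le(m-x)^2/(x(1-x))$ suffice. Otherwise $m>10x$, and we use $m\log(m/x)-m\le d(m,x)\le m\log(m/x)$.

We use Chernoff's inequality in its maximal form. For $u>p_a$, the failure frequency of die $a$ is at least $u$ for some sample size $i\geq i_0$ with probability at most $e^{-i_0d(u,p_a)}$, and likewise for the lower tail. This gives
\begin{equation}\label{chernoff}
\prob_\theta(|\bar p_{a,i}-p_a|>\epsilon\text{ for some }i\ge i_0)
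\le C\exp\Big(-\frac{c\,i_0\epsilon^2}{p_a(1-p_a)+\epsilon}\Big).
\end{equation}
Indeed, the bound is trivial unless $i_0\epsilon$ is large, and then $\bar p_{a,i}$ is within $\epsilon/2$ of the frequency.

\begin{lemma}\label{labeta}
Given $i$ outcomes of die $a$, let $m=\bar p_{a,i}$, $0<x<1$, and $z=(\alpha_a+\beta_a+i)\,d(m,x)$.

(i) If $x<m$, then $\expe_\pi[(x-\tp_a)^+|\text{data}]\le C|m-x|e^{-z}/z$. If $x>m$, the same bound holds for $(\tp_a-x)^+$.

(ii) If $x\le m$, then $\prob_\pi(\tp_a\le x|\text{data})\ge ce^{-z}/(1+z)$.
\end{lemma}

{\em Proof.} We may assume that the posterior is Beta$(A,B)$. Let $I=A+B$.

(i) By symmetry let $x<m$. Write $\tp_a=\Gamma_A/(\Gamma_A+\Gamma_B)$ with independent gamma variables. For $t=(m-x)/(x(1-x))$,
\[
\prob(\tp_a\le x)\le\expe\, e^{t(x\Gamma_B-(1-x)\Gamma_A)}=(1+t(1-x))^{-A}(1-tx)^{-B}=e^{-z}.
\]
Apply this with $x-u$ in place of $x$ and integrate over $u$. Convexity gives $d(m,x-u)\ge d(m,x)(1+u/(m-x))$, and the claim follows.

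(ii) Let $\omega^2=AB/I\ge c$. By Stirling's formula, the log-odds of $\tp_a$ has density at least $c\,\omega e^{-\varphi(t)}$, where $\varphi(t)=Id(m,v)$ and $v=e^t/(1+e^t)$. We have $\varphi'=I(v-m)$. So (\ref{dsize}) gives $\varphi'^2\le C\varphi\,(\omega^2+|\varphi'|)$, and hence $|\varphi'|\le C\omega(1+\varphi)$. Therefore $\varphi\le z+1$ on an interval of length $c/(\omega(1+z))$ whose right endpoint is the log-odds of $x$. Integrate over this interval. $\Box$

\begin{lemma}\label{laopt}
Let $p_b\le x$ with $0<x<1$, let $1/(2x)\le i_0\le n$, and let $0<\kappa<1$. Let $Q$ be the minimum, over $i_0\le i\le n$, of the posterior probability of $\tp_b\le x$ given $i$ outcomes of die $b$. Then $\expe_\theta Q^{-\kappa}\le C_\kappa\log(2n/i_0)$.
\end{lemma}

{\em Proof.} Suppose the first $i$ outcomes contain $f$ failures, and let
\[
U_i=\sup_{x\le v<1}\Big\{f\log\frac vx+(i-f)\log\frac{1-v}{1-x}\Big\}=i\,d(f/i,x)\one\{f/i>x\}.
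\]
Taking $v=ex/(1-x+ex)$ shows that $f\le U_i+2ix$. Since $ix\geq\frac12$, the mean $m=\bar p_{b,i}$ satisfies $m/x\le C(1+U_i)$. If $m>x$, the number $z$ in Lemma~\ref{labeta} is at most $U_i+\alpha_b\log(m/x)$. If $m\le x$, we apply Lemma~\ref{labeta}(ii) at the point $m$. In both cases the posterior probability is at least $ce^{-U_i}(1+U_i)^{-1-\alpha}$.

Fix $r\in(1,1/\kappa)$. By the maximal Chernoff inequality, the maximum of $U_i$ over a block $j\le i<rj$ exceeds $u$ with probability at most $e^{-u/r}$. Each block therefore contributes at most $C_\kappa$ to $\expe_\theta Q^{-\kappa}$, and $C_\kappa\log(2n/i_0)$ blocks suffice. $\Box$

\medskip

Inequality (\ref{poly}) is too crude for a bound without logarithms, and the next lemma replaces it. If $n_k$ of the first $i$ outcomes of die $a$ equal $k$, put
\[
\bar\theta_k=\frac{n_k+\alpha_{ak}}{i+\alpha_a+\beta_a},\qquad
\chi_{a,i}=\sum_k\frac{(\theta_{ak}-\bar\theta_k)^2}{\bar\theta_k}.
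\]
We call $\chi_{a,i}$ the \emph{weight} of toss number $i+1$ of die $a$. Let $\|\cdot\|_r$ be the norm of $L^r(\prob_\theta)$.

\begin{lemma}\label{latransfer}
(i) For every $r\geq2$, $\|\chi_{a,i}\|_r\le C_r/(i+1)$.

(ii) Let $\tau\le\tau'\le n$ be stopping times, and let $X$ be the total weight of the tosses in periods $\tau+1,\dots,\tau'$. If $B$ is determined by $h_{\tau'}$ and $\prob_\pi(B|h_\tau)\le\epsilon$ always, then $\prob_\theta(B,\ X\le y)\le C(e^y\epsilon)^{1/2}$.

(iii) If $B$ is determined by $h_n$ and $\prob_\pi(B)\le\exp(-2n^\eta)$, then $\prob_\theta(B)\le Cn^{-2}$.
\end{lemma}

{\em Proof.} (i) With $v=i\theta_{ak}$, the $k$-th term of $(i+1)\chi_{a,i}$ is at most $C(1+(n_k-v)^2)/(1+n_k)$. On $\{n_k\geq v/2\}$ use $\expe_\theta|n_k-v|^{2r}\le C_r(1+v)^r$. The complement has probability at most $e^{-v/8}$, and there the term is at most $C(1+v^2)$.

(ii) Let $\bar\prob$ be the law of the history when $\sigma$ is followed and the components of the parameter are drawn independently from the Dirichlet distributions with parameters $(\alpha_{ak})_k$. Then $\bar\prob(B|h_\tau)\le C\epsilon$. Let $\mathcal L$ be the likelihood ratio of $\prob_\theta$ to $\bar\prob$ for periods $\tau+1,\dots,\tau'$. A toss of weight $\chi$ multiplies this ratio by a factor whose conditional second moment under $\bar\prob$ is $1+\chi$. So $\bar\expe[\mathcal L^2e^{-X}|h_\tau]\le1$, and the Cauchy--Schwarz inequality gives the claim.

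(iii) Take $\tau=0$, $\tau'=n$, and $y=n^\eta$. By (i), $\|X\|_r\le C_r\log n$ for every $r$, so $\prob_\theta(X>y)\le Cn^{-2}$. $\Box$

\medskip

We next prove a version of (\ref{bmo1}) that is uniform in the parameter. Fix a die $a$, write $p=p_a$, and let $0<\delta\le p/4$. Set
\begin{equation}\label{scales}
V=p(1-p)+\delta,\qquad s=V/\delta^2,\qquad G=\{\tp_*\le p-2\delta\}.
\end{equation}
Given $y$, call a history \emph{familiar} if $a$ has been tossed at least $ys$ times and $|\bar p_a-p|\le\delta/2$.

\begin{lemma}\label{lawalk}
There is a constant $y_0$ with the following property. If $\max\{y_0,(n/s)^\eta\}\le y\le n/s$ and $yV/\delta\ge(\log n)^2$, then $\expe_\pi[T_a^h\one_G|h]\le Cys$ at every familiar history $h$.
\end{lemma}

{\em Proof.} Let $x=p-\delta$, $\xi=p-\frac32\delta$, $H=ys\delta=yV/\delta$, and $M=\lceil4ys\rceil$. We use the following trial. The \emph{score} of a die is its number of failures in the trial minus $\xi$ times its number of tosses in the trial. Toss the dice in rounds, and drop a die when its score reaches $H$. As soon as some score is at most $-H$, stop and name that die. If all dice have been dropped or $M$ rounds have passed, name $a$.

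Condition on $\tth$, and consider a die with failure probability $\xi+u$. Its score is a random walk with drift $u$ and step variance at most $2(V+|u|)$. For $t=u/(2V+2|u|)$, the exponential of $-t$ times the score is therefore a supermartingale. So the walk ever gets a distance $H$ from $0$, in the direction opposite to its drift, with probability at most
\[
e^{-|t|H}\le\psi(|u|):=e^{-y|u|/(4\delta)}+e^{-H/4}.
\]
Note that $H\geq y$ and $ne^{-H/4}\le1$.

Let $u_*=\xi-\tp_*$. By Wald's identity, the cost is the expected sum of the final scores plus $u_*$ times the expected number of tosses. The first part is at most $D(H+1)$. The second is positive only if $u_*>0$. In that case the walk of a best die reaches $-H$ in expected time at most $(H+1)/u_*$, and the trial ends by that round unless the die is dropped. Hence
\[
\cost(\tth)\le2D(H+1)+DM\sup_{0<u\le1}u\psi(u)\le CH .
\]

A die with failure probability $x+u>x$ reaches score $-H$ with probability at most $\psi(u+\delta/2)$. On $G$, the score of a best die after $M$ tosses is stochastically smaller than a variable with mean at most $-2H$ and variance at most $2MV\le10H^2/y$. So on $G$, except with probability $10/y+D\psi(\delta/4)\le\frac12$, the trial ends with some die of failure probability at most $x-\delta/4$ reaching score $-H$. Since $\tp_a-\tp_J\geq x-\tp_J-(x-\tp_a)^+$, we obtain
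\[
\gain(\tth)\ge\tfrac18\delta\,\one_G-C\delta e^{-y/8}-De^{-H/4}-(x-\tp_a)^+ .
\]
At a familiar history, Lemma~\ref{labeta}(i) and (\ref{dsize}) give $\expe_\pi[(x-\tp_a)^+|h]\le C\delta e^{-cy}$. By Lemma~\ref{latrial},
\[
\expe_\pi[T_a^h\one_G|h]\le C(ys+ne^{-cy}).
\]
Finally, $ne^{-cy}\le sy^{1/\eta}e^{-cy}\le Cs$. $\Box$

\medskip

Suppose $n/s\geq n^\eta$, and take $y=n^\eta$. By (\ref{tower}) and Lemma~\ref{lawalk}, Lemma~\ref{lajn} applies with $w=Cys$ to the function that equals $\prob_\pi(G|h)$ at familiar histories where $a$ is tossed and $0$ elsewhere. By (\ref{chernoff}), all tosses of $a$ after the first $\lceil ys\rceil$ occur at familiar histories, except with probability $Ce^{-cy}$. Lemma~\ref{latransfer}(iii) thus shows that, with $\prob_\theta$-probability at least $1-Cn^{-2}$,
\begin{equation}\label{crude}
\sum_{t:\ a\text{ is tossed in period }t}\prob_\pi(G|h_{t-1})\le Cn^{2\eta}s .
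\end{equation}

The last lemma covers the periods in which a good die has hardly been tried. It is the source of the term $\Lambda$.

\begin{lemma}\label{laearly}
Let $a\neq b$ and $p=p_a\ge\Lambda/n$.

(i) With $\prob_\theta$-probability at least $1-Cn^{-2}$, die $a$ is tossed at most $C\Lambda/p$ times while $b$ has not yet failed.

(ii) If $p_b\le p$, the $\prob_\theta$-expected number of tosses of $a$ made while $b$ has been tossed fewer than $1/p$ times is at most $C\Lambda/p$.
\end{lemma}

{\em Proof.} Take $\delta=p/4$ in (\ref{scales}). Then $G=\{\tp_*\le p/2\}$ and $s\le20/p$, so (\ref{crude}) applies. Note that $p^{-\alpha}\le\Lambda$.

(i) Let $q_0=n^{2\eta}/\Lambda$, and let $N_0\geq4$ be a constant to be chosen. When (\ref{crude}) holds, at most $C\Lambda/p$ tosses of $a$ occur at histories with $\prob_\pi(G|h)\ge q_0$. At most $N_0\Lambda/p$ occur when fewer than $N_0p^{-1-\alpha}$ periods remain. It is left to count the tosses at histories in $\mathcal H$, the set of histories at which $b$ has not failed, $\prob_\pi(G|h)<q_0$, and at least $N_0p^{-1-\alpha}$ periods remain.

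Fix $h\in\mathcal H$ with $n'$ periods left. Until (\ref{Hcount}), all probabilities are under $\prob_\pi(\cdot|h)$. Let $M=\lceil1/p\rceil\le n'/2$. Let $S$ be the event that the next $M$ outcomes in the sequence of die $b$ contain no failure. Let $U$ be the event that $\sigma$ tosses $b$ fewer than $M$ more times and sees no failure on it. Put
\[
\Xi=\expe\Big[\one_S\sum_j(\tp_j-\tp_*)T_j^h\Big].
\]

We use Theorem~3 of Qin, Jun and Zhang (2023). It implies that there is a policy for $D$ coins whose regret over any $t\le n$ periods is at most $C(\sqrt{np_*}+\log n)$ at every parameter. Consider the following continuation from $h$. Toss $b$ until it fails or has been tossed $M$ times. On $S$, switch to the policy just cited. Off $S$, follow $\sigma$ from $h$ until time runs out, answering its first calls for $b$ with the recorded outcomes instead of new tosses.

Off $S$, this continuation suffers at most $\one_U$ more failures than $\sigma$. Given $S$ and $\tth$, its expected number of failures is at most $n'\tp_*+C(\sqrt{n\tp_b}+\log n)$. The corresponding number for $\sigma$ is at least the conditional expectation of $\sum_j\tp_jT_j^h-M\tp_b$. Optimality of $\sigma$ therefore gives
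\begin{align}
\Xi&\le\prob(U)+C\,\expe\big[(\sqrt{n\tp_b}+\log n+M\tp_b)e^{-M\tp_b}\big]\notag\\
&\le\prob(U)+C\sqrt{np}\ \expe\, e^{-M\tp_b/2}\le\prob(U)+Cq_0\sqrt{np}.\label{Xiup}
\end{align}
In the last step we wrote $\expe\, e^{-M\tp_b/2}=\int_0^\infty\prob(\tp_b\le2t/M)e^{-t}dt$. By (\ref{nofail}) this is at most $C\,\prob(\tp_b\le p/2)\le Cq_0$.

Now let $S'=S\cap\{\tp_b\le p/4\}$. At any history extending $h$ at which $b$ has still not failed, $S'$ has conditional probability at least $cp^\alpha$, by (\ref{nofail}) and $(1-p/4)^M\geq c$. It is also conditionally independent of $(\tp_j)_{j\neq b}$. We use this twice.

First apply it at the final history. On $U\cap S'\cap\{\min_{j\ne b}\tp_j>p/2\}$ the sum in $\Xi$ is at least $n'p/8$. Hence $\Xi\ge cN_0(\prob(U)-q_0)^+$. For large $N_0$ this gives $\prob(U)\le\Xi/2+q_0$, and (\ref{Xiup}) becomes $\Xi\le Cq_0\sqrt{np}$.

Next apply it at each history in $\mathcal H$, from $h$ on, at which $a$ is tossed. There $\tp_a>p/2$ has conditional probability at least $1-q_0\geq\frac12$, so each such toss contributes at least $cp^{1+\alpha}$ to $\Xi$. The expected number of these tosses is thus at most
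\begin{equation}\label{Hcount}
Cq_0\sqrt{np}\ p^{-1-\alpha}\le Cn^{2\eta}\sqrt{np}\,/p .
\end{equation}
Since $h\in\mathcal H$, (\ref{nofail}) gives $cp^\alpha\le q_0$, that is, $np\le C\Lambda n^{2\eta/\alpha}$. So (\ref{Hcount}) is at most $w=\Lambda n^{-\eta}/p$. Lemma~\ref{lajn} with $y=n^\eta$ and Lemma~\ref{latransfer}(iii) complete the proof of (i).

(ii) By (i), we need only count histories at which $b$ has $f\geq1$ failures in $i<1/p$ tosses. There $\prob_\pi(G|h)\ge c\,q(i,f)$, where $q(i,f)$ is the probability of $[0,p/2]$ under Beta$(A,B)$ with $A=\alpha+f$ and $B=\beta_b+i-f$. Let $v_{i,f}=\binom ifp^f\le ip/f!$. We have $\Gamma(j+t)\asymp j!\,(j+1)^{t-1}$ for fixed $t>0$, and $1\le(i+1)/(i-f+1)\le f+1$. Hence
\[
q(i,f)\ge\frac{(p/2)^A(1-p/2)^B\,\Gamma(A+B)}{\Gamma(A+1)\Gamma(B)}\ge c^f\,v_{i,f}\,(ip)^\alpha .
\]
Let $Q$ be the smallest such $q(i,f)$ along the outcomes of $b$, with $Q=\infty$ if there is none. As $q(i,f)$ increases in $i$, the minimum is attained just after a failure. Failure number $f$ occurs at toss $i$ with probability at most $(f/i)v_{i,f}$. So for $\kappa=2/(2+\alpha)$,
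\[
\expe_\theta Q^{-\kappa}\le\sum_{1\le i<1/p}\ \sum_{f\geq1}\frac fi\,C^f\Big(\frac{ip}{f!}\Big)^{1-\kappa}(ip)^{-\alpha\kappa}
\le C\sum_{i\geq1}\frac{(ip)^{\kappa-1}}i\le Cp^{\kappa-1}.
\]
When (\ref{crude}) holds, the number of tosses to be counted is at most
\[
\min\{n,Cn^{2\eta}/(pQ)\}\le Cn^{1-\kappa+2\eta}(pQ)^{-\kappa}.
\]
The expectation of the right side is at most $Cn^{\alpha/(2+\alpha)+2\eta}/p\le C\Lambda/p$. $\Box$

\vspace*{5mm}

\noindent{\bf Proofs of the results in Section~\ref{secrare}.}

\medskip

{\em Proof of Theorem~\ref{thm2}.} For the given $n$, let
\[
\rho=\sup_\theta R_n(\theta)/(\sqrt{np_*}+\Lambda)<\infty .
\]
Fix $\theta$, let die $1$ be best, and let $a$ be inferior. Write $p=p_a$, $g=p-p_1$, and $\Phi=\sqrt{np_1}+\Lambda$. We show that
\begin{equation}\label{goal}
g\,\expe_\theta T_a\le C\Phi+\frac{\rho\,\Phi}{2D}.
\end{equation}
Summing over $a$ and taking the supremum over $\theta$ then gives $\rho\le CD+\rho/2$, which proves the theorem.

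Let $L$ be a large constant. If $ng\le L\Phi$, then (\ref{goal}) is trivial, so assume $ng>L\Phi$. In particular $p\geq\Lambda/n$. Use (\ref{scales}) with $\delta=g/4$, and put $\lambda=n/s$. Then $V\le2p$ and $ng=4\sqrt{nV\lambda}$. If $p>2p_1$, then $\lambda\ge np/128\geq n^{10\eta}$. If $p\le2p_1$, then $nV\le4\Phi^2$, and so
\begin{equation}\label{lambda}
ng\le8\Phi\sqrt\lambda,\qquad\lambda\geq L^2/64 .
\end{equation}
The event $G$ contains $\{\tp_1\le p-2\delta\}$, and $p-2\delta\geq\max\{p_1,p/2\}$. So Lemma~\ref{laopt} bounds $\prob_\pi(G|h)$ from below once die $1$ has been tossed $i_0\geq1/p$ times.

\medskip

{\em Case 1: $\lambda\geq n^{10\eta}$.} Use Lemma~\ref{laearly}(ii) until die $1$ has been tossed $1/p$ times. Afterwards, when (\ref{crude}) holds, $a$ is tossed at most $\min\{n,Cn^{2\eta}s/Q\}$ times, with $Q$ as in Lemma~\ref{laopt}. Taking $\kappa=1-\eta$, we get
\[
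g\,\expe_\theta T_a\le C\Lambda+Cng\,\lambda^{-\kappa}n^{2\eta}\log n .
\]
If $p>2p_1$, the last term is at most $Cn^{3\eta}\log n\le C\Lambda$. Otherwise, by (\ref{lambda}), it is at most $C\Phi\lambda^{-1/4}n^{2\eta}\log n\le C\Phi$.

\medskip

{\em Case 2: $\lambda<n^{10\eta}$.} Now $p\le2p_1$ and (\ref{lambda}) holds. Here we can afford to lose small powers of $\lambda$, but no factor that grows with $n$. We therefore change measure only after every die has been tossed many times. We have
\[
V/(4\delta)=n\delta/(4\lambda)\ge\sqrt\Lambda\ge\lambda^{20},
\]
and hence $V/2\le p_1(1-p_1)\le2V$. Put $y=\lambda^\eta$. For large $L$, Lemma~\ref{lawalk} applies with this $y$.

{\em Step 1: every die soon meets a quota.} Let $m_a=\lceil ys\rceil$. For $j\neq a$, let $g_j=p_j-p_1$ and
\begin{gather*}
\delta_j=\min\{\max\{g_j,\lambda^2\delta\},V/4\},\qquad z_j=\delta_j/\delta\geq\lambda^2,\\
d_j=d(p_j,p_1-\delta_j),\qquad m_j=\lfloor(\log z_j)/(\lambda d_j)\rfloor .
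\end{gather*}
Every $x$ within $\delta_j$ of $p_1$ has $V/4\le x(1-x)\le3V$. Let $\tau$ be the first time by which every die $j$ has been tossed at least $m_j$ times, with $\tau=n$ if there is none.

For $j\ne a$, let $nF_j$ be the number of tosses of $a$ made while $j$ has been tossed fewer than $m_j$ times. Form $\theta'$ by changing the failure probability of $j$ to $p_1-\delta_j$. Keep the relative probabilities of its other sides, choosing them arbitrarily if $p_j=1$. Then $\KL(\theta_j,\theta'_j)=d_j$. Under $\theta'$, each toss of $a$ adds at least $\delta_j$ to the regret, and $R_n(\theta')\le\rho\Phi\le\rho n\delta$. So $\expe_{\theta'}F_j\le\rho/z_j$. Apply (\ref{dv}) with $u=\frac12\log z_j\geq1$, stopping when $j$ has been tossed $m_j$ times. This gives
\[
\expe_\theta F_j\le2/\lambda+\rho z_j^{-1/2}\le(2+\rho)/\lambda .
\]
By (\ref{lambda}), the tosses up to time $\tau$ contribute to $g\,\expe_\theta T_a$ at most
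\[
g\Big(m_a+\frac{nD(2+\rho)}\lambda\Big)\le C\Phi+\frac{8D\rho\,\Phi}{\sqrt\lambda}\le C\Phi+\frac{\rho\,\Phi}{2D},
\]
provided $L\geq128D^2$. It remains to show that the expected number of tosses of $a$ after $\tau$ is at most $Cn/\sqrt\lambda$.

Call $j$ \emph{far} if $j\neq a$ and $z_j>\lambda^{10}$, and \emph{near} otherwise. A near die $j\ne a$ has $g_j\le\delta_j$, so $d_j\le16z_j^2/s$ and $m_j+1\geq s/(16\lambda z_j^2)$. Also $z_1=\lambda^2$ and $sp\geq V^2/(2\delta^2)\geq\Lambda$. Therefore
\begin{equation}\label{near}
m_j+1\ge\frac n{16\lambda^{22}}\ \text{ for all near }j,\qquad m_1\ge\frac s{32\lambda^5}\ge\frac1p .
\end{equation}

{\em Step 2: far dice are seldom tossed after $\tau$.} Let $j$ be far. Then $\delta_j=\min\{g_j,V/4\}$, and (\ref{dsize}) gives $d_j\asymp g_j\log(1+g_j/V)$. Put
\[
M_j=\lceil\lambda(\log z_j)/d_j\rceil\le2\lambda^2(m_j+1).
\]
We claim that
\begin{equation}\label{far}
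\frac{M_jg_j^2}{V+g_j}\ge c\lambda,\qquad\frac{ng_j}{M_j\delta_j}\le z_j^C,\qquad\frac{m_1\delta_j^2}V\ge c\lambda z_j .
\end{equation}
If $\delta_j=g_j$, the first two bounds follow from $d_j\asymp g_j^2/V=z_j^2/s$. If $\delta_j=V/4$, they follow from $z_j\geq\sqrt\Lambda$ and $g_j/V\le n\le z_j^C$. The third follows from (\ref{near}) and $z_j>\lambda^{10}$.

Call $j$ \emph{settled} at a history if all quotas have been met, $j$ has been tossed at least $M_j$ times, $|\bar p_j-p_j|\le g_j/2$, and $|\bar p_1-p_1|\le\delta_j/16$. Let $x=p_1+\delta_j/4$ and $x'=p_1+\delta_j/8$. At such a history $h$, (\ref{dsize}) gives $d(\bar p_j,x)\ge cd_j$ and $d(\bar p_1,x')\ge c\delta_j^2/V$. By Lemma~\ref{labeta}(i) and (\ref{far}),
\[
\expe_\pi[(x-\tp_j)^++(\tp_1-x')^+\,|\,h]\le Cg_jz_j^{-c\lambda}.
\]
Lemma~\ref{latrial}, for the trial for $j$ that makes no toss and names die $1$, gives $\expe_\pi[(\tp_j-\tp_1)T_j^h|h]\le0$. Moreover,
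\[
\tp_j-\tp_1\ge\delta_j/8-(x-\tp_j)^+-(\tp_1-x')^+ .
\]
Thus, by Markov's inequality and (\ref{far}), for large $L$,
\begin{equation}\label{settled}
\prob_\pi(T_j^h\ge M_j|h)\le\frac{Cng_j}{M_j\delta_j}\,z_j^{-c\lambda}\le e^{-2y}.
\end{equation}

{\em Step 3: change of measure.} Let $E$ be the event that $|\bar p_{a,i}-p|\le\delta/2$ for all $i\geq m_a$ and that, for every far $j$,
\[
|\bar p_{j,i}-p_j|\le g_j/2\ \text{ for }i\geq M_j,\qquad|\bar p_{1,i}-p_1|\le\delta_j/16\ \text{ for }i\geq m_1 .
\]
By (\ref{chernoff}) and (\ref{far}), $\prob_\theta(E^c)\le Ce^{-cy}$.

Let $w=Cys$ be the bound in Lemma~\ref{lawalk}. From time $\tau$ on, add up $\prob_\pi(G|h)$ over the familiar histories at which $a$ is tossed. Let $B$ be the event that this sum reaches $12wy$, or that some far die $j$ is tossed $M_j$ times after first becoming settled. Let $\tau'$ be the first time at which either happens, with $\tau'=n$ off $B$. By (\ref{tower}), Lemma~\ref{lajn} and (\ref{settled}), $\prob_\pi(B|h_\tau)\le(D+1)e^{-2y}$.

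On $E$, a far die $j$ is settled as soon as the quotas are met and it has been tossed $M_j$ times. Its later tosses up to $\tau'$ use at most $M_j$ consecutive outcomes. So on $E$ the total weight of the tosses in periods $\tau+1,\dots,\tau'$ is at most
\[
\bar X=\sum_{j\text{ near}}\ \sum_{m_j\le i<n}\chi_{j,i}
+\sum_{j\text{ far}}\Big(\sum_{m_j\le i<M_j}\chi_{j,i}+2\sup_{k\geq1}\sum_{kM_j\le i<(k+1)M_j}\chi_{j,i}\Big).
\]
By Lemma~\ref{latransfer}(i), the $k$-th sum in the supremum has $L^r$ norm at most $C_r/k$. So the supremum has norm at most $C_r(\sum_kk^{-r})^{1/r}$. The other sums have norm at most $C_r\log\lambda$, by (\ref{near}) and $M_j\le2\lambda^2(m_j+1)$. Taking $r=2/\eta$, we get $\prob_\theta(\bar X>y)\le C/\lambda$. Lemma~\ref{latransfer}(ii) now yields
\[
\prob_\theta(B\cup E^c)\le Ce^{-y/2}+C/\lambda+Ce^{-cy}\le C/\lambda .
\]

On $E\setminus B$, every toss of $a$ after $\tau$ occurs at a familiar history. So there are at most $\min\{n,12wy/Q\}$ of them, where $Q$ is as in Lemma~\ref{laopt} with $i_0=s/(32\lambda^5)$. With $\kappa=\frac34$, the expected number of tosses of $a$ after $\tau$ is therefore at most
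\[
Cn/\lambda+Cn(y^2/\lambda)^{3/4}\log\lambda\le Cn/\sqrt\lambda .
\]
By (\ref{lambda}), this proves (\ref{goal}). $\Box$

\bigskip

{\em Proof of Theorem~\ref{thm3}.} Let $M=\lceil Ln/\Lambda\rceil$ with $L$ a large constant, so that $M\le n/2$ for large $n$. Let $S_j$ be the event that the first $M$ outcomes of die $j$ contain no failure. Let $U_j$ be the event that $\sigma$ tosses $j$ fewer than $M$ times and sees no failure on it. Beta integrals give
\[
\prob_\pi(S_j)\asymp M^{-\alpha},\qquad\expe_\pi[\tp_1^{1+\alpha}|S_1]\le CM^{-1-\alpha}.
\]
We first show that, for some die $b$,
\begin{equation}\label{Ub}
\prob_\pi(U_b)\ge\prob_\pi(S_1)/8 .
\end{equation}

Consider the policy that tosses die $1$ until it fails or has been tossed $M$ times. On $S_1$ it keeps tossing die $1$. Off $S_1$ it follows $\sigma$, reusing the recorded outcomes as in the proof of Lemma~\ref{laearly}, and suffers at most $\one_{U_1}$ more failures than $\sigma$. Given $S_1$ and $\tth$, its expected number of failures is $(n-M)\tp_1$. That of $\sigma$ is at least the conditional expectation of $\sum_j\tp_jT_j-M\tp_1$. By optimality,
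\begin{equation}\label{stay}
\prob_\pi(S_1)\sum_{j>1}\expe_\pi[(\tp_j-\tp_1)T_j|S_1]\le\prob_\pi(U_1).
\end{equation}
We have
\[
(\tp_j-\tp_1)T_j\ge\tfrac12\tp_jT_j-n\tp_1\one\{\tp_j<2\tp_1\}.
\]
Given $S_1$, the last term has expectation at most $CnM^{-1-\alpha}$, and we fix $L$ so that this is at most $\frac18$. Also, $\expe_\pi[\tp_jT_j|S_1]$ is the expected number of failures seen on die $j$, given $S_1$.

If for every $j>1$ a failure of $j$ is seen with conditional probability at least $\frac12$, then (\ref{stay}) gives (\ref{Ub}) with $b=1$. Otherwise some $j>1$ has $\prob_\pi(U_j\cup S_j|S_1)>\frac12$. Since $\prob_\pi(S_j|S_1)=\prob_\pi(S_j)\le\frac14$, (\ref{Ub}) then holds with $b=j$.

Thus $\int\prob_\theta(U_b)\,d\pi(\theta)\ge c/\Lambda$. Let $m(\theta)=\min_{j\ne b}p_j$. On $U_b$, some other die is tossed at least $n/(2D)$ times while $b$ has not failed. By Lemma~\ref{laearly}(i), there is therefore a constant $L'$ such that $\prob_\theta(U_b)\le Cn^{-2}$ whenever $m(\theta)\geq L'\Lambda/n$. By (\ref{nofail}),
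\[
\pi\{m(\theta)\le u\Lambda/n\}\le Cu^\alpha/\Lambda\qquad\text{for all }u>0.
\]
So for a small constant $\epsilon$, at least half of the integral comes from the set where $\epsilon\Lambda/n<m(\theta)<L'\Lambda/n$. That set has prior probability at most $C/\Lambda$. Hence it contains a $\theta$ with $p_b<1$ and $\prob_\theta(U_b)\ge c$.

Replace $\theta_b$ by its conditional distribution given no failure. This makes $p_*=0$ and does not lower the probability of any history in $U_b$. Under the new parameter, some $a\neq b$ has $T_a\geq n/(2D)$ with probability at least $c/D$, and $p_a>\epsilon\Lambda/n=\epsilon n^{-1/(1+\alpha)}$. $\Box$

\bigskip

{\em Proof of Corollary~\ref{cor1}.} Theorem~\ref{thm2} gives the upper bound, and Theorem~\ref{thm3} gives $\sup_\theta R_n(\theta)\geq c\Lambda$. Every policy has regret at least $c\sqrt n$ for some collection of $D\geq2$ coins; see Auer et al.\ (2002), Theorem 5.1 and its proof. Coins are dice that use only two sides. $\Box$

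\bigskip

{\em Proof of Corollary~\ref{cor2}.} If $p_a\geq(1+\epsilon)p_*$, then $p_a-p_*\geq\epsilon p_a/(1+\epsilon)$. By Theorem~\ref{thm2}, if also $np_a^{1+\alpha}\geq N$,
\[
\frac{\expe_\theta T_a}n\le\frac{C(1+\epsilon)}\epsilon\Big(N^{-1/2}+N^{-1/(1+\alpha)}\Big),
\]
and Markov's inequality gives the first claim. For the second, take the parameters of Theorem~\ref{thm3}. There $c^2np_a\le R_n(\theta)\le C\Lambda$, so $p_a\asymp n^{-1/(1+\alpha)}$. Hence $n\zeta(p_a)\to\infty$, while $\prob_\theta(T_a\geq cn)\geq c$. $\Box$

\end{document}
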